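\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\ZZ{{\mathbb Z}}
\def\cG{{\mathcal G}}
\def\sA{{\mathscr A}}
\def\sB{{\mathscr B}}
\def\sE{{\mathscr E}}
\def\sK{{\mathscr K}}
\def\sO{{\mathscr O}}
\def\sR{{\mathscr R}}
\def\sV{{\mathscr V}}
\def\vp{\varphi}
\def\EHT{\operatorname{EHT}}
\def\I{\operatorname{I}}
\def\II{\operatorname{II}}
\def\id{\operatorname{id}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}
\title{Comparing linked and limit linear series in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

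\begin{abstract}
We give a short proof of Osserman's main comparison theorem for the stacks
of linked linear series and of Eisenbud-Harris-Teixidor limit linear series,
in any rank and on any curve of compact type. Apart from cohomology and base
change and descent of subbundles, the proof uses only linear algebra. The
consequence which Osserman draws for chains of curves, that the comparison
morphism is an isomorphism over the whole chain-adaptable locus, turns out
to be false in rank $2$. We give a counterexample, and determine exactly
where the statement holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a smooth curve degenerates to a curve of compact type, there are two
ways to record the limit of a vector bundle with a space of sections. The
limit linear series of Eisenbud and Harris \cite{EH}, extended to higher rank
by Teixidor i Bigas \cite{Te}, keep one space of sections for each component.
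The linked linear series of Osserman \cite{Os06}, \cite{Os} keep one space
for each of many twists of the bundle on the whole curve, and come in two
types according to which twists are used. The first description is the one in
which examples are computed. The second carries the symmetries needed for
smoothing theorems with special determinant \cite{OT}. One therefore needs to
know where the two agree.

Two statements of \cite{Os} address this. The main comparison theorem,
Theorem 4.3.4, says that the stack of type I linked series maps onto the
stack of limit series, that this map is an isomorphism over the refined
locus, and that the corresponding map for type II is an isomorphism over the
``constrained'' locus. Corollary 5.2.7, which is deduced from it and
presented as the main result of that paper, says that on a chain of curves
the type II map is an isomorphism over the ``chain-adaptable'' locus.

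We prove the first statement in full, as Theorem \ref{thm:compare}. The
second cannot be proved as it stands, because it is false: Example
\ref{ex:counter} is a chain-adaptable series of rank $2$, on a chain of four
curves, with infinitely many type II lifts. We prove it instead at every
point where it is true. By Theorem \ref{thm:chain}, the type II map is an
isomorphism near a refined series on a chain if and only if adapted bases can
be chosen on the components so that they glue index by index. This recovers
the original statement in rank $1$, and in any rank for at most three
components.

The simplification comes from treating the nodes independently. Gluing at a
node is a linear relation between the two $k$-dimensional spaces which meet
there, and for a limit series it imposes at most $k$ conditions. On a curve
with $n$ components, the sections in a given multidegree thus solve at most
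$(n-1)k$ equations in $nk$ unknowns. If the solution space has dimension
exactly $k$ at a point, the equations are independent there, and in families
the solutions form the kernel of a surjection of vector bundles. This removes
the need to compare determinantal schemes with one another, which is done in
Appendix B of \cite{Os} with the help of Gorenstein duality. It also removes
the restrictions to subcurves and the inductions on components of
\cite[\S 4]{Os}. Surjectivity is proved in a single pass along each edge, and
type II series are written down in all multidegrees at once, so that the
reduction to a finite graph and the simplicity criterion of
\cite[\S 3.4]{Os} are not needed either. We use the definitions of \cite{Os},
but none of its results.

Several ideas are taken from earlier work. The kernels $\sK_w$, and the
construction of a linked series from $k$ generating sections, are Osserman's.
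Our count of equations is a one-step form of the fibered product count in
\cite[Lemma 4.1.6]{Os}, and the count at a refined node goes back to
\cite{Os06}. Surjectivity along a single edge has a counterpart in the linked
determinantal loci of \cite[Appendix A]{Os19}. Our counterexample uses the
mechanism of \cite[Example 4.3.5]{Os}, which concerns a series of rank $1$
that is not chain-adaptable. Proposition \ref{prop:frames-exist} shortens the
flag argument of \cite[Proposition 5.2.3]{Os} and drops its adaptability
hypothesis. In rank $1$, chain-adaptable series are treated again in
\cite[\S 4]{LOTZ}. For rank $1$ and three components, Mu\~noz \cite{Mu} proved
that a refined series has a unique lift exactly when it is chain-adaptable;
Theorem \ref{thm:chain} extends this to all chains and all ranks.

The paper is organized as follows. In \S\ref{sec:prelim} we recall the three
stacks and the maps between them. The comparison theorem is proved in
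\S\ref{sec:compare}, and chains are treated in \S\ref{sec:chains}. In
\S\ref{sec:complement} we check that the stack of limit series has the
classical points, and comment on the fixed determinant case.

\subsection*{Notational conventions}
We write $e=(u,v)$ for an edge directed from $u$ to $v$. Script letters
denote sheaves, and the matching roman letters denote vector spaces. Every
projection to a base scheme $S$ is called $\pi$. If $\sK$ is defined as a
kernel and $z \in S$, then $K(z)$ is the kernel formed after base change to
$z$; we write $K$ when $S$ is the spectrum of a field. For a space of
sections $V$, the subspace vanishing to order at least $a$ at $P$ is
$V(-aP)$. The vanishing sequence at $P$ is the nondecreasing sequence in
which $a$ occurs $\dim V(-aP)/V(-(a+1)P)$ times.

\section{Preliminaries}\label{sec:prelim}

In this section we restate the definitions of \cite[\S\S 3,4]{Os}, indexing
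twists by the nodes of the curve rather than by its components.

\subsection{Twists and linkage maps}

\begin{sit}\label{sit:basic}
Let $X$ be a projective curve of compact type over a field $F$, with dual
graph $\Gamma$, geometrically irreducible components $Y_v$, and $F$-rational
nodes $\Delta_e$. Let $n\geq 2$ be the number of components. Fix positive
integers $r,d,k$, and integers $b\geq 0$ and $d_v$ with
$\sum_v d_v-(n-1)rb=d$. Fix also a direction on each edge of $\Gamma$, and a
local parameter on each branch of each node.
\end{sit}

This is the setting of the comparison results of \cite{Os}; for $n=1$ the
three stacks coincide. Since the base is a point, the additional hypothesis
of \cite[Situation 3.3.1]{Os} is automatic.

A \textbf{multidegree} is a function $w:E(\Gamma)\to\ZZ$. It is
\textbf{bounded} if $0\leq w(e)\leq b$ for all $e$. Put
$$D_{w,v}=\sum_{e=(v,\cdot)}w(e)\Delta_e+\sum_{e=(\cdot,v)}(b-w(e))\Delta_e.$$
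In \cite{Os}, $w$ is recorded by the equivalent tuple
$(d_v-r\deg D_{w,v})_v$.

Let $S$ be an $F$-scheme. Consider vector bundles $\sE^v$ of rank $r$ and
degree $d_v$ on the $Y_v\times S$, with isomorphisms
$\vp_e:\sE^u|_{\Delta_e}\to\sE^v|_{\Delta_e}$ for $e=(u,v)$. For each $w$,
the $\sE^v(-D_{w,v})$ glue to a bundle $\sE_w$ on $X\times S$. Its sections
are the tuples $(s^v)_v$, regular away from the nodes, which satisfy the
following for each $e=(u,v)$, with $t=w(e)$:
\begin{equation}\label{eq:glue}
\parbox{0.8\textwidth}{$s^u$ and $s^v$ have orders at least $t$ and $b-t$ at
$\Delta_e$, and $\vp_e$ carries the coefficient of order $t$ of $s^u$ to the
coefficient of order $b-t$ of $s^v$.}
\end{equation}
Giving the $\sE^v$ and $\vp_e$ is equivalent to giving any one $\sE_w$. The
others are then its twists in the sense of \cite{Os}, because a line bundle
on $X$ is determined by its restrictions to the components. Throughout we
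impose the open condition, common to all three stacks, that on every fiber
\begin{equation}\label{eq:open}
H^0(Y_v,\sE^v(-(b+1)\Delta_e))=0\quad\text{whenever }\Delta_e\in Y_v.
\end{equation}
A map $\sE_w\to\sE_{w'}$ is \textbf{diagonal} if it has the form
$(s^v)_v\mapsto(c_vs^v)_v$ with $c_v\in F$.

\begin{notn}[Type I]
Let $w^v$ be the multidegree equal to $0$ on the edges pointing away from
$v$, and to $b$ on those pointing towards $v$. For $e=(u,v)$, the
multidegrees $w^u$ and $w^v$ agree off $e$. For $0\leq t\leq b$, let
$w_{e,t}$ agree with them off $e$ and take the value $t$ on $e$. Thus
$w_{e,0}=w^u$ and $w_{e,b}=w^v$. The graph $G_{\I}$ has the $w_{e,t}$ as
vertices. Its edges carry the diagonal maps
$$f:\sE_{w_{e,t}}\to\sE_{w_{e,t+1}},\qquad
g:\sE_{w_{e,t+1}}\to\sE_{w_{e,t}}\qquad(0\leq t<b).$$
Here $f$ is zero on the side of $e$ containing $u$ and the identity on the
side containing $v$, and $g$ is the reverse.
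\end{notn}

\begin{notn}[Type II]
The graph $G_{\II}$ has all multidegrees as vertices. For each $w$ and $v$ it
has an edge starting at $w$, which raises $w$ by $1$ on the edges leaving $v$
and lowers it by $1$ on those entering $v$. The associated map is
multiplication by a fixed section $\theta_v$ of the twisting line bundle,
vanishing exactly on $Y_v$. Its zeros determine $\theta_v$ up to a constant
on each component, so the map is diagonal, with $c_v=0$ and $c_u\neq0$ for
$u\neq v$. The choice of the $\theta_v$ is arbitrary.

A path in $G_{\II}$ which uses each $v$ exactly $m_v$ times adds $m_u-m_v$ to
$w(e)$, for $e=(u,v)$. Up to a nonzero scalar, its composite map is
multiplication by $\prod_v\theta_v^{m_v}$. Since $\Gamma$ is a tree, the
equations $m_u-m_v=w'(e)-w(e)$ have a unique solution with $\min_v m_v=0$.
We write $f_{w,w'}$ for the map of a corresponding path, so that
$f_{w,w}=\id$. Paths with all $m_v>0$ give the zero map. Hence:
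\begin{equation}\label{eq:paths}
\parbox{0.8\textwidth}{$f_{w,w'}$ is diagonal with some $c_v\neq 0$, and the
map of any path from $w$ to $w'$ is a scalar multiple of $f_{w,w'}$.}
\end{equation}
\end{notn}

\subsection{Subbundles and kernels}
Let $\sE$ be one of the above bundles. A \textbf{subbundle} of $\pi_*\sE$ is
a locally free subsheaf of finite rank which still injects into the
pushforward after every base change. Locally on $S$, choose an effective
divisor $D$ on the smooth locus of $X$ such that $\sE(D)$ has no $H^1$ on the
fibers. By cohomology and base change \cite[\S 5]{Mum},
$$\pi_*\sE(D)\to\pi_*(\sE(D)|_D)$$
is a map of vector bundles commuting with base change, and its kernel is
$\pi_*\sE$. It follows that a map from a vector bundle to $\pi_*\sE$ defines
a subbundle as soon as it is injective at every point, and that nested
subbundles of the same rank are equal.

The following standard fact is all that we need about minors.

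\begin{lem}\label{lem:rank}
Let $\phi:\sA\to\sB$ be a map of vector bundles on $S$, with $\sA$ of rank
$a$. If $\ker\phi$ contains a rank-$k$ subbundle of $\sA$, then the minors of
$\phi$ of size $a-k+1$ vanish. If these minors vanish and
$\dim\ker\phi(z)=k$, then near $z$ the kernel is a rank-$k$ subbundle
commuting with base change.
\end{lem}

\begin{proof}
In the first case $\phi$ factors through a bundle of rank $a-k$. In the
second, a minor of size $a-k$ is invertible near $z$. Row and column
operations then bring $\phi$ to the form $\id_{a-k}\oplus M$, and the entries
of $M$ are minors of size $a-k+1$, so $M=0$.
\end{proof}

\begin{defn}
A \textbf{prelimit series} over $S$ consists of $\sE^v$ and $\vp_e$ as above,
together with rank-$k$ subbundles $\sV^v\subseteq\pi_*\sE^v$. For bounded
$w$, we let $\sK_w\subseteq\pi_*\sE_w$ be the sheaf of sections $(s^v)_v$
with $s^v\in\sV^v$ for all $v$.
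\end{defn}

Diagonal maps preserve the $\sK_w$. Locally on $S$, and after any base
change, $\sK_w$ is the kernel of the map of vector bundles
$$\pi_*\sE_w(D)\to\pi_*(\sE_w(D)|_D)\oplus\bigoplus_v\pi_*\sE^v(D)/\sV^v.$$
The \textbf{$k$th vanishing locus} in multidegree $w$ is cut out by the
minors of this map which appear in Lemma \ref{lem:rank}. This is one of the
presentations allowed in \cite[Definition B.3.1]{Os}. Our arguments apply
equally to any of them.

\subsection{The three stacks}

\begin{defn}
A \textbf{limit series} over $S$ is a prelimit series whose $k$th vanishing
locus in each multidegree $w_{e,t}$ is all of $S$. A \textbf{linked series}
of type I (respectively, II) consists of $\sE^v$ and $\vp_e$, together with
rank-$k$ subbundles $\sV_w\subseteq\pi_*\sE_w$ for all vertices $w$ of
$G_{\I}$ (respectively, $G_{\II}$), carried into one another by the maps
attached to the edges. The resulting stacks are $\cG^{\EHT}$, $\cG^{\I}$ and
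$\cG^{\II}$.
\end{defn}

These are Definitions 4.2.1, 3.2.1 and 3.3.2 of \cite{Os}.

\begin{defn}
A limit series over a field is \textbf{refined} if for each $e=(u,v)$ the
vanishing sequences at $\Delta_e$ satisfy $a^u_j+a^v_{k+1-j}=b$ for all $j$.
Equivalently,
\begin{equation}\label{eq:refined}
\dim V^u(-(t+1)\Delta_e)+\dim V^v(-(b-t)\Delta_e)=k\qquad(0\leq t\leq b).
\end{equation}

A \textbf{frame} of a prelimit series consists of bounded multidegrees
$w_1,\dots,w_k$ and global sections $s_j$ of $\sK_{w_j}$, such that
$s_1^v,\dots,s_k^v$ is a basis of $\sV^v$ for every $v$. A point of
$\cG^{\EHT}$ is \textbf{constrained} if, over some field, it has a frame with
$\dim K_{w_j}=k$ for all $j$.
\end{defn}

We next construct the forgetful morphisms.

\begin{lem}\label{lem:restrict}
Over a field, a section of $\sE_{w^v}$ which vanishes on $Y_v$ is zero. For
$e=(u,v)$, a section of $\sE_{w_{e,t}}$ which vanishes on $Y_u\cup Y_v$ is
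zero.
\end{lem}

\begin{proof}
Move outwards from $v$, respectively $e$. If the section vanishes on one
component, then by \eqref{eq:glue} it has order at least $b+1$ at the node on
the next component. By \eqref{eq:open} it vanishes on that component too.
\end{proof}

Hence, for a linked series of either type, $\sV^v:=\sV_{w^v}|_{Y_v}$ is a
rank-$k$ subbundle of $\pi_*\sE^v$. We call the linked series a \textbf{lift}
of the resulting prelimit series.

\begin{lem}\label{lem:lifts}
Every lift satisfies $\sV_w\subseteq\sK_w$ for all bounded vertices $w$.
Consequently, a prelimit series which has a lift is a limit series.
\end{lem}

\begin{proof}
It suffices to find, for each $v$, a path from $w$ to $w^v$ whose map has
$c_v\neq0$. In $G_{\I}$ the shortest path will do, since each step kills a
side not containing $v$. In $G_{\II}$, boundedness of $w$ shows that the
exponents $m_u$ of $f_{w,w^v}$ do not decrease as $u$ moves away from $v$.
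Thus $m_v=0$. The last assertion follows from the first part of Lemma
\ref{lem:rank}.
\end{proof}

We thus have morphisms $\cG^{\I}\to\cG^{\EHT}$ and $\cG^{\II}\to\cG^{\EHT}$.
They do not change the vector bundles. So either one is an isomorphism over
an open substack exactly when every $S$-valued point of that substack has a
unique lift of the given type.

\section{The comparison theorem}\label{sec:compare}

We first show that $\sK_w$ is a subbundle wherever it has dimension $k$, and
that a frame generates a lift. The theorem follows quickly from these two
facts.

\subsection{Gluing relations}
Fix a limit series over $S$ and a point $z\in S$. For $e=(u,v)$ and
$0\leq t\leq b$, let
$$\sR_{e,t}\subseteq\sV^u\oplus\sV^v$$
be the sheaf of pairs satisfying \eqref{eq:glue}. Locally on $S$ this
condition consists of $r(b+1)$ linear equations, so $\sR_{e,t}$ is the kernel
of a map of vector bundles. By definition, for bounded $w$ we have
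\begin{equation}\label{eq:tree}
\sK_w=\ker\Big(\bigoplus_v\sV^v\longrightarrow
\bigoplus_{e=(u,v)}(\sV^u\oplus\sV^v)/\sR_{e,w(e)}\Big).
\end{equation}

\begin{lem}\label{lem:node}
At the point $z$ we have
\begin{equation}\label{eq:node}
k\leq\dim K_{w_{e,t}}\leq\dim R_{e,t}
\leq\dim V^u(-(t+1)\Delta_e)+\dim V^v(-(b-t)\Delta_e).
\end{equation}
If $\dim R_{e,t}(z)=k$, then near $z$ both $\sK_{w_{e,t}}$ and $\sR_{e,t}$
are rank-$k$ subbundles commuting with base change.
\end{lem}

\begin{proof}
The first inequality holds by definition of a limit series, and the second by
Lemma \ref{lem:restrict}. For the third, the projection
$R_{e,t}\to V^v(-(b-t)\Delta_e)$ has kernel $V^u(-(t+1)\Delta_e)$.

If $\dim R_{e,t}(z)=k$, then $\dim K_{w_{e,t}}(z)=k$, and Lemma
\ref{lem:rank} gives the assertion for $\sK_{w_{e,t}}$. By Lemma
\ref{lem:restrict}, this bundle embeds as a rank-$k$ subbundle of
$\sV^u\oplus\sV^v$, and it lies in $\sR_{e,t}$. The two parts of Lemma
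\ref{lem:rank} now give the assertion for $\sR_{e,t}$.
\end{proof}

\begin{prop}\label{prop:tree}
If $w$ is bounded and $\dim K_w(z)=k$, then near $z$ the sheaf $\sK_w$ is a
rank-$k$ subbundle of $\pi_*\sE_w$ commuting with base change.
\end{prop}

\begin{proof}
Form the map in \eqref{eq:tree} over the point $z$. Its source has dimension
$nk$. Its target has $n-1$ summands, each of dimension at most $k$ by
\eqref{eq:node}. Since the kernel has dimension $k$, the map is surjective
and every $R_{e,w(e)}(z)$ has dimension $k$. By Lemma \ref{lem:node}, near
$z$ the map in \eqref{eq:tree} is then a map of vector bundles commuting with
base change. It is surjective at $z$, hence near $z$, and the assertion
follows.
\end{proof}

\subsection{Frames}

\begin{lem}\label{lem:frame}
Given a frame $(w_j,s_j)_j$ of a prelimit series over $S$, there is exactly
one type II lift with $s_j\in\sV_{w_j}$ for all $j$. For every $w$, the
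sections $f_{w_j,w}(s_j)$ form a basis of its $\sV_w$.
\end{lem}

\begin{proof}
Fix $w$ and write $f_{w_j,w}(s_j)=(c_{j,v}s_j^v)_v$. Suppose that
$\sum_j\alpha_jf_{w_j,w}(s_j)=0$ at some point of $S$. The $s_j^v$ are
independent for each $v$, so $\alpha_jc_{j,v}=0$ for all $j$ and $v$. By
\eqref{eq:paths}, each $j$ has some $c_{j,v}\neq0$, so all $\alpha_j$ vanish.
The $f_{w_j,w}(s_j)$ therefore span a rank-$k$ subbundle $\sV_w$.

These subbundles are linked, again by \eqref{eq:paths}. They form a lift,
since $\sV_{w^v}|_{Y_v}$ is contained in $\sV^v$ and hence equals it. Any
linked series containing the $s_j$ contains all the $\sV_w$, and hence
coincides with this one.
\end{proof}

\subsection{Comparison results}
The following is Theorem 4.3.4 of \cite{Os}.

\begin{thm}\label{thm:compare}
In Situation \ref{sit:basic}, restriction to the components defines morphisms
$\cG^{\I}\to\cG^{\EHT}$ and $\cG^{\II}\to\cG^{\EHT}$, and:
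\begin{itemize}
\item[(i)] $\cG^{\I}\to\cG^{\EHT}$ is surjective;
\item[(ii)] the refined locus is open, and $\cG^{\I}\to\cG^{\EHT}$ is an
isomorphism over it;
\item[(iii)] the constrained locus is open, and $\cG^{\II}\to\cG^{\EHT}$ is
an isomorphism over it.
\end{itemize}
\end{thm}

\begin{proof}
The morphisms exist by Lemma \ref{lem:lifts}. The type I lifts of a limit
series are exactly the linked systems of rank-$k$ subbundles with
$\sV_w\subseteq\sK_w$ for all $w$. Indeed, for such a system
$\sV_{w^v}|_{Y_v}$ is contained in $\sV^v$, and hence equals it.

(i) Take a limit series over a field, fix $e=(u,v)$, and write
$K_t=K_{w_{e,t}}$. Each $K_t$ has dimension at least $k$, with equality for
$t=0$ and $t=b$ by Lemma \ref{lem:restrict}. Let $Z_t\subseteq K_t$ consist
of the sections which vanish on the side of $e$ containing $v$. For $t<b$,
the kernel of $f$ on $K_t$ is $Z_t$, while $g$ maps $K_{t+1}$ into $Z_t$ and
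is injective on $Z_{t+1}$. In particular $\dim Z_{t+1}\leq\dim Z_t$.

Put $V_0=K_0$. Given a $k$-dimensional $V_t$ with
$Z_t\subseteq V_t\subseteq K_t$, we have
$$\dim\big(f(V_t)+Z_{t+1}\big)\leq k-\dim Z_t+\dim Z_{t+1}\leq k.$$
So we may choose a $k$-dimensional $V_{t+1}\subseteq K_{t+1}$ containing
$f(V_t)+Z_{t+1}$. Then $g(V_{t+1})\subseteq Z_t\subseteq V_t$, so the $V_t$
are linked. Since $V_0=K_{w^u}$ and $V_b=K_{w^v}$, the choices for different
edges fit together to give a lift.

(ii) The last term of \eqref{eq:node} is upper semicontinuous and at least
$k$, so \eqref{eq:refined} is an open condition. For an $S$-valued point of
the refined locus, every $\sK_{w_{e,t}}$ is a rank-$k$ subbundle by Lemma
\ref{lem:node}. Thus $\sV_w=\sK_w$ is the only possible lift. It is linked
because diagonal maps preserve the $\sK_w$.

(iii) Take a limit series over $S$ which is constrained at $z$, by a frame of
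multidegrees $w_1,\dots,w_k$. By Proposition \ref{prop:tree}, after shrinking
$S$ the $\sK_{w_j}$ are rank-$k$ subbundles commuting with base change. The
frames of these multidegrees then form an open subscheme $U$ of the total
space of $\bigoplus_j\sK_{w_j}$. The map $U\to S$ is smooth, and its image is
an open neighborhood of $z$ consisting of constrained points. This proves
openness.

Over any $U$-scheme we have a frame $(w_j,s_j)_j$. By Lemma \ref{lem:lifts},
every type II lift has $\sV_{w_j}=\sK_{w_j}$, and so contains the $s_j$. By
Lemma \ref{lem:frame} there is exactly one lift. Thus the forgetful morphism
becomes an isomorphism over $U$. Subbundles descend along smooth covers, so
it is an isomorphism over the image of $U$.
\end{proof}

\section{Limit series on chains of curves}\label{sec:chains}

Now let $X$ be a chain $Y_1,\dots,Y_n$, in which the $i$th node joins
$Q_i\in Y_i$ to $P_{i+1}\in Y_{i+1}$. We direct the $i$th edge from $i$ to
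$i+1$. Multidegrees are vectors $(w(1),\dots,w(n-1))$, which we order
coordinatewise. We first show that chain-adaptability is too weak to give an
isomorphism, and then find the exact condition.

\subsection{Chain-adaptable series}

\begin{defn}[{\cite[Definitions 5.1.1 and 5.2.1]{Os}}]
An ordered basis of $V^i$ is \textbf{adapted} if its orders at $P_i$ are the
vanishing sequence at $P_i$, and its orders at $Q_i$ are the vanishing
sequence at $Q_i$ in reverse. A limit series is \textbf{chain-adaptable} if
it is refined and $V^i$ has an adapted basis for $1<i<n$.
\end{defn}

\begin{ex}\label{ex:counter}
Let $F$ be algebraically closed, and let $X$ be any chain of four curves.
Take $r=k=b=2$ and $d=d_i=4$. Choose a point $A_i\in Y_i$ which is not a
node, and define divisors $D^i_j$ on $Y_i$ by
$$\begin{array}{c|cccc}
 & Y_1 & Y_2 & Y_3 & Y_4\\ \hline
j=1 & A_1+Q_1 & P_2+Q_2 & P_3+Q_3 & P_4+A_4\\
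j=2 & 2Q_1 & A_2+Q_2 & P_3+A_3 & 2P_4
\end{array}$$
Let $\sE^i=\sO(D^i_1)\oplus\sO(D^i_2)$. Both summands have degree $2$, so
\eqref{eq:open} holds. Let $V^i$ be spanned by the canonical sections
$s^i_1,s^i_2$ of the summands. At each node their leading coefficients form a
basis of the fiber, and we let $\vp_i$ match these bases. The sections
$s_j=(s^i_j)_i$ then form a frame, with
$$w_1=(1,1,1),\qquad w_2=(2,1,0).$$
By Lemmas \ref{lem:frame} and \ref{lem:lifts} we have a limit series. Its
vanishing sequences are
$$\begin{array}{cc|cc|cc}
Q_1&P_2&Q_2&P_3&Q_3&P_4\\ \hline
(1,2)&(0,1)&(1,1)&(1,1)&(0,1)&(1,2)
\end{array}$$
so it is refined. The bases $(s^2_2,s^2_1)$ of $V^2$ and $(s^3_1,s^3_2)$ of
$V^3$ are adapted, so it is chain-adaptable.

Since $s^1_2$ and $s^4_2$ vanish doubly at the nodes, both
$\sigma=(s^1_2,0,0,0)$ and $\sigma'=(0,0,0,s^4_2)$ lie in $K_{w_1}$. The map
$f_{w_2,w_1}$ has exponents $(0,1,1,0)$, so
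$f_{w_2,w_1}(s_2)=c\sigma+c'\sigma'$ with $cc'\neq0$. For every
$\lambda\in F$, the pair $(s_1+\lambda\sigma,s_2)$ is a frame of the same
limit series. By Lemma \ref{lem:frame} it generates a type II lift with
$$V_{w_1}=\langle s_1+\lambda\sigma,\ c\sigma+c'\sigma'\rangle.$$
These planes are pairwise distinct, because $s_1,\sigma,\sigma'$ are
independent. Thus $\cG^{\II}\to\cG^{\EHT}$ has an infinite fiber over a
chain-adaptable point.
\end{ex}

\begin{rem}
The example contradicts Corollaries 5.2.6 and 5.2.7 of \cite{Os}. The proof
of the former assumes that if the spaces $V^i(-D_{w,i})$ are all nonzero,
then each of them supplies the full space of leading coefficients at its
nodes. For $w=w_1$ above, $V^2(-P_2-Q_2)$ and $V^3(-P_3-Q_3)$ are lines,
while the space of leading coefficients at the middle node is a plane.
\end{rem}

\subsection{Monotone frames}
Fix a refined limit series over a field. All the inequalities in
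\eqref{eq:node} are then equalities. So $R_{i,t}$ has dimension $k$ and maps
onto $V^{i+1}(-(b-t)P_{i+1})$, and by symmetry also onto $V^i(-tQ_i)$. Hence
$\vp_i$ induces isomorphisms
\begin{equation}\label{eq:graded}
\frac{V^i(-tQ_i)}{V^i(-(t+1)Q_i)}\cong
\frac{V^{i+1}(-(b-t)P_{i+1})}{V^{i+1}(-(b-t+1)P_{i+1})}
\qquad(0\leq t\leq b).
\end{equation}

\begin{defn}
A frame is \textbf{monotone} if, after renumbering,
$w_1\geq w_2\geq\dots\geq w_k$.
\end{defn}

\begin{lem}\label{lem:monotone}
A frame of a refined series is monotone if and only if $\dim K_{w_l}=k$ for
all $l$.
\end{lem}

\begin{proof}
For each $j$, the space $R_{i,t}$ contains the pair
\begin{equation}\label{eq:basis}
(s^i_j,0),\qquad(s^i_j,s^{i+1}_j)\qquad\text{or}\qquad(0,s^{i+1}_j),
\end{equation}
according as $w_j(i)>t$, $w_j(i)=t$ or $w_j(i)<t$. These $k$ pairs are
independent, so they form a basis. Hence a tuple $(\sum_j\gamma^i_js^i_j)_i$
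lies in $K_{w_l}$ exactly when, for all $i$ and $j$,
$$\gamma^{i+1}_j=0,\qquad\gamma^i_j=\gamma^{i+1}_j\qquad\text{or}\qquad
\gamma^i_j=0,$$
according as $w_j(i)>w_l(i)$, $w_j(i)=w_l(i)$ or $w_j(i)<w_l(i)$. For each
$j$ this is a separate system of $n-1$ equations in $n$ unknowns. So
$\dim K_{w_l}=k$ if and only if each of these systems is independent.

If $w_j\geq w_l$, the equations express each $\gamma^{i+1}_j$ in terms of
$\gamma^i_j$, so they are independent. The case $w_j\leq w_l$ is symmetric.
Suppose that $w_j$ and $w_l$ are incomparable. After possibly exchanging
them, there are $i<i'$ with $w_j(i)>w_l(i)$, with $w_j(i')<w_l(i')$, and with
equality at the nodes in between. The equations at the nodes $i,\dots,i'$
then read $0=\gamma^{i+1}_j=\dots=\gamma^{i'}_j=0$, and they are dependent.
\end{proof}

\begin{rem}\label{rem:adapted}
The basis \eqref{eq:basis} shows that $V^i(-(t+1)Q_i)$ is spanned by the
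$s^i_j$ with $w_j(i)>t$. So $s^i_j$ has order exactly $w_j(i)$ at $Q_i$, and
these orders make up the vanishing sequence. The same holds for $s^{i+1}_j$
and $b-w_j(i)$ at $P_{i+1}$. A monotone frame is therefore the same thing as
a choice of adapted bases in which $s^i_j$ glues to $s^{i+1}_j$ for all $i$
and $j$. (On $Y_1$ and $Y_n$, only the node is taken into account.) In
particular, a refined series with a monotone frame is chain-adaptable.
\end{rem}

Lemma \ref{lem:monotone} and Theorem \ref{thm:compare} already show that a
monotone frame suffices for an isomorphism. To see that it is also necessary,
we use the following.

\begin{prop}\label{prop:frames-exist}
Every refined series on a chain, over a field, has a frame.
\end{prop}

\begin{proof}
Call a basis compatible with a flag if each member of the flag is spanned by
basis vectors. Say that $x\in V^i$ glues to $y\in V^{i+1}$ if $(x,y)$ lies in
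some $R_{i,t}$. We construct complete flags $L^i$ in the $V^i$ such that
every basis compatible with $L^{i+1}$ glues, vector by vector, to a basis
compatible with $L^i$. Starting from a basis compatible with $L^n$ and moving
down the chain then gives a frame.

Choose $L^1$ arbitrarily. Given $L^i=(L_0\subset\dots\subset L_k)$, put
$W^t=V^i(-tQ_i)$. The images of the $L_j\cap W^t$ form a complete flag, with
repetitions, in $W^t/W^{t+1}$. For each $j\geq 1$, this flag grows from step
$j-1$ to step $j$ for exactly one $t$, namely the largest order $t_j$ at
$Q_i$ of an element of $L_j\smallsetminus L_{j-1}$. Transport these flags by
\eqref{eq:graded}. Their preimages together form a complete flag $L^{i+1}$ in
$V^{i+1}$.

A basis compatible with $L^{i+1}$ has one vector for each step of growth. We
may thus number it $y_1,\dots,y_k$ so that $y_j$ has order $b-t_j$ at
$P_{i+1}$, and its leading coefficient comes from $L_j\cap W^{t_j}$ but not
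from $L_{j-1}\cap W^{t_j}$. Then some $x_j\in L_j\smallsetminus L_{j-1}$
glues to $y_j$, and the $x_j$ form a basis compatible with $L^i$.
\end{proof}

We can now give the corrected form of \cite[Corollary 5.2.7]{Os}.

\begin{thm}\label{thm:chain}
Let $z$ be a refined limit series on a chain, over an algebraically closed
field. The following are equivalent:
\begin{itemize}
\item[(a)] $z$ has a monotone frame;
\item[(b)] $z$ is constrained;
\item[(c)] $\cG^{\II}\to\cG^{\EHT}$ is an isomorphism over a neighborhood of
$z$;
\item[(d)] $z$ has only finitely many type II lifts.
\end{itemize}
\end{thm}

\begin{proof}
Lemma \ref{lem:monotone} shows that (a) implies (b), Theorem
\ref{thm:compare} shows that (b) implies (c), and clearly (c) implies (d).

Suppose that (a) fails. By Proposition \ref{prop:frames-exist} there is a
frame, and by Lemma \ref{lem:monotone} we have $\dim K_{w_l}>k$ for some $l$.
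Let $(V_w)_w$ be the lift generated by the frame, and choose
$\sigma\in K_{w_l}\smallsetminus V_{w_l}$. For all but finitely many
$\lambda$, replacing $s_l$ by $s_l+\lambda\sigma$ gives another frame. In
multidegree $w_l$, the lift which it generates is spanned by
$s_l+\lambda\sigma$ and the $f_{w_j,w_l}(s_j)$ for $j\neq l$. These spaces
are distinct for distinct $\lambda$, so (d) fails.
\end{proof}

\begin{cor}\label{cor:chain}
The morphism $\cG^{\II}\to\cG^{\EHT}$ is an isomorphism near every
chain-adaptable series whose vanishing sequences at $Q_2,\dots,Q_{n-2}$ have
no repeated terms. In particular, it is an isomorphism over the whole
chain-adaptable locus if $r=1$ or $n\leq3$.
\end{cor}

\begin{proof}
For $n=2$ every frame is monotone. For $n\geq3$, choose adapted bases
$(s^i_j)_j$ on $Y_2,\dots,Y_{n-1}$. At $Q_2,\dots,Q_{n-2}$ the spaces
\eqref{eq:graded} have dimension at most $1$, so we can rescale the vectors
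successively to make $s^i_j$ glue to $s^{i+1}_j$. At the two outer nodes,
transport the leading coefficients by \eqref{eq:graded} and lift them to
bases of $V^1$ and $V^n$. The result is a monotone frame.
\end{proof}

\begin{rem}
Chain-adaptable series of rank $2$ are used in \cite{OT} and \cite{Zh}. By
Theorem \ref{thm:chain} and Remark \ref{rem:adapted}, the comparison
isomorphism is available at such a series exactly when its adapted bases can
be glued index by index. We have not checked this for the families
constructed in those papers, and we make no claim about their results.
\end{rem}

\section{Complementary results}\label{sec:complement}

Nothing in this section is used above.

\subsection{The classical conditions}
Theorem \ref{thm:compare} concerns the stack $\cG^{\EHT}$. Its points are the
limit series of \cite{Te}, in the formulation of
\cite[Definition 4.1.2]{Os}. This is shown in \cite[Lemma 4.1.6]{Os}, and the
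gluing relations give a short proof.

\begin{prop}
A prelimit series over a field is a limit series if and only if the following
hold at each node $e=(u,v)$, where $a_j=a^u_j$ and $a'_j=b-a^v_{k+1-j}$:
\begin{itemize}
\item[(i)] $a'_j\leq a_j$ for all $j$;
\item[(ii)] there are bases $(x_j)_j$ of $V^u$ and $(y_j)_j$ of $V^v$, of
orders $a_j$ and $b-a'_j$ at $\Delta_e$, such that $\vp_e$ matches the
leading coefficients of $x_j$ and $y_j$ whenever $a_j=a'_j$.
\end{itemize}
\end{prop}

\begin{proof}
We have a limit series if and only if $\dim R_{e,t}\geq k$ for all $e$ and
$t$. One direction is \eqref{eq:node}, and the other follows by counting
dimensions in \eqref{eq:tree}. For a limit series, \eqref{eq:node} also gives
$\#\{j:a'_j\leq t\}\geq\#\{j:a_j\leq t\}$ for all $t$, which is (i). We may
therefore assume (i).

Put $p=\#\{j:a_j>t\}$ and $q=\#\{j:a'_j<t\}$. Let $M_t$ be the intersection,
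under $\vp_e$, of the spaces of leading coefficients of order $t$ in $V^u$
and of order $b-t$ in $V^v$. Then $\dim R_{e,t}=p+q+\dim M_t$. The sets
counted by $p$ and $q$ are a final and an initial segment of $\{1,\dots,k\}$.
By (i), the indices in neither set are those with $a_j=a'_j=t$, so there are
$\max(0,k-p-q)$ such indices. Bases with the prescribed orders are exactly
the lifts of bases of the spaces of leading coefficients. Thus (ii) says that
$\dim M_t\geq\max(0,k-p-q)$ for every $t$, which is the condition
$\dim R_{e,t}\geq k$.
\end{proof}

\subsection{The fixed determinant case}
The fixed determinant stacks of \cite[\S 6.1]{Os} are obtained from
$\cG^{\I}$, $\cG^{\II}$ and $\cG^{\EHT}$ by a common base change on the stack
of vector bundles, and their refined and constrained loci are defined as
preimages. Theorems \ref{thm:compare} and \ref{thm:chain} therefore hold for
them as well. The geometric fibers of the forgetful morphisms are unchanged,
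so Example \ref{ex:counter} also applies, with the determinant fixed to be
that of the bundle constructed there.

\begin{thebibliography}{LOTZ}

\bibitem[EH86]{EH}
D.~Eisenbud and J.~Harris, \emph{Limit linear series: basic theory},
Invent. Math. \textbf{85} (1986), 337--371.

\bibitem[LOTZ]{LOTZ}
F.~Liu, B.~Osserman, M.~Teixidor i Bigas and N.~Zhang, \emph{Limit linear
series and ranks of multiplication maps}, arXiv:1701.06592.

\bibitem[Mum70]{Mum}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Mu\~n20]{Mu}
G.~Mu\~noz, \emph{Limit linear series for curves of compact type with three
irreducible components}, Comm. Algebra \textbf{48} (2020), 4457--4482;
arXiv:1704.02543.

\bibitem[Oss06]{Os06}
B.~Osserman, \emph{A limit linear series moduli scheme}, Ann. Inst. Fourier
\textbf{56} (2006), 1165--1205.

\bibitem[Oss14]{Os}
B.~Osserman, \emph{Limit linear series moduli stacks in higher rank},
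arXiv:1405.2937.

\bibitem[Oss19]{Os19}
B.~Osserman, \emph{Limit linear series for curves not of compact type},
J. Reine Angew. Math. \textbf{753} (2019), 57--88; arXiv:1406.6699.

\bibitem[OT16]{OT}
B.~Osserman and M.~Teixidor i Bigas, \emph{Linked symplectic forms and limit
linear series in rank $2$ with special determinant}, Adv. Math. \textbf{288}
(2016), 576--630; arXiv:1405.3314.

\bibitem[Tei91]{Te}
M.~Teixidor i Bigas, \emph{Brill-Noether theory for stable vector bundles},
Duke Math. J. \textbf{62} (1991), 385--400.

\bibitem[Zha14]{Zh}
N.~Zhang, \emph{Towards the Bertram-Feinberg-Mukai conjecture},
arXiv:1409.0971.

\end{thebibliography}

\end{document}
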